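\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\numberwithin{equation}{section}

\newcommand{\fpr}{\mathrm{fpr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\gr}{\mathcal{G}}
\newcommand{\hO}{\widehat{\Omega}}

\title{Greedy base sizes for almost simple primitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A base of a finite permutation group can be built greedily, by repeatedly
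fixing a point in a longest orbit of the current stabiliser. In 1999, Cameron
conjectured that for a primitive group the result is longer than a shortest
base by at most a constant factor. Del Valle and Roney-Dougal proved this for
most actions of groups with alternating socle. In this paper, we prove the
conjecture for all almost simple primitive groups. The main case is that of
classical groups of unbounded dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main problem and results}

Let $G\le\Sym(\Omega)$ with $\Omega$ finite. A sequence of points is a
\emph{base} if only the identity fixes all of them, and $b(G)$ denotes the
least length of a base. Distinct elements send a base to distinct sequences, so
\begin{equation}\label{lower}
b(G)\ge \log|G|/\log|\Omega|.
\end{equation}
Finding a shortest base is NP-hard \cite{Bl}. The natural substitute is the
\emph{greedy algorithm}, which takes each new point from a longest orbit of the
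stabiliser of the earlier ones. Let $\gr(G)$ be the greatest length of a base
that it can return. Blaha \cite{Bl} proved that
$\gr(G)=O(b(G)\log\log|\Omega|)$, and that this is sharp for arbitrary
permutation groups. Cameron \cite{Cam} conjectured that $\gr(G)=O(b(G))$ when
$G$ is primitive.

The conjectured bound holds for primitive groups of odd order \cite{BdR} and of
diagonal type \cite{HR}. Among almost simple groups, del Valle \cite{dV} showed
that $\gr(G)=b(G)$ when the socle is sporadic. Del Valle and Roney-Dougal
\cite[Theorem 1.2]{dVR} showed that $\gr(G)\le 11b(G)$ when the socle is
$\Alt(n)$, except possibly for the actions on $r$-subsets with $2r<n<4r^2$.
For groups of Lie type, one can use bounds on irredundant bases
\cite{GL,KR}; for example, Gill and Liebeck \cite{GL} bound their length in
terms of the rank when $G$ is simple. Such bounds grow with the rank even if
$b(G)$ stays bounded. We settle the almost simple case in full.

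\begin{Th}\label{main}
There is an absolute constant $c$ such that $\gr(G)\le c\,b(G)$ for every
finite almost simple primitive permutation group $G$.
\end{Th}

To state our more detailed results, we divide the actions of classical groups
into two families. Throughout, $G_0$ denotes the socle of $G$.

\begin{Def}\label{subdef}
Let $G_0$ be classical with natural module $V$ of dimension $n$, and let
$1\le k\le n/2$. The action of $G$ is a \emph{subspace action with parameter
$k$} if, up to duality, $G_0$ acts on $\Omega$ as on one of its orbits on the
following objects:
\begin{enumerate}
\item[(S1)] $k$-subspaces, where $G_0$ is linear;
\item[(S2)] totally singular $k$-subspaces or, if $G_0$ is linear, pairs $U<W$
of subspaces of dimensions $k$ and $n-k$;
\item[(S3)] non-degenerate $k$-subspaces or, if $G_0$ is linear, pairs $(U,W)$
with $V=U\oplus W$ and $\dim U=k$;
\item[(S4)] non-singular $1$-subspaces of an orthogonal space, or quadratic
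forms polarising to a symplectic form, in characteristic $2$ and with $k=1$;
\item[(S5)] pairs of complementary totally singular subspaces of an orthogonal
space, with $k=n/2$ odd.
\end{enumerate}
\end{Def}

Theorem \ref{main} is deduced from the following three statements.

\begin{mainth}\label{thA}
If $G$ is an almost simple primitive group of Lie type and its action is not a
subspace action, then $\gr(G)$ is bounded by an absolute constant.
\end{mainth}

\begin{mainth}\label{thB}
If $G$ is an almost simple primitive classical group of dimension $n$ in a
subspace action with parameter $k$, then $\gr(G)=O(n/k)$.
\end{mainth}

\begin{mainth}\label{thC}
If $G$ is $\Sym(n)$ or $\Alt(n)$ acting on $r$-subsets, where $n\ge5$ and
$2\le 2r<n$, then $\gr(G)=O(\log|G|/\log|\Omega|)$.
\end{mainth}

\subsection{Methods and ideas}

Our plan has a parallel in the work of Baykalov \cite{Bay} on linear groups with
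solvable point stabilisers. There a base is built in two stages: the first
points reduce the stabiliser to a group of diagonal matrices, and a separate
argument removes what is left. The first stage uses fixed point ratios, in the
manner of Liebeck and Shalev \cite{LSh}, for irreducible subgroups, and
explicit linear algebra for reducible ones.

We are not free to choose the points. All we know is that each one minimises
the order of the next stabiliser. We therefore aim for a
condition that the algorithm can detect, namely that the stabiliser has order
$q^{O(n)}$. From there, fixed point ratios finish the proof in the right number
of steps. The condition is also stable: changing a subspace in boundedly many
dimensions changes the order of a stabiliser by a factor $q^{O(n)}$. So it is
enough to compare the greedy points with nearby points that we understand. Two
constructions from \cite{Bay} reappear in these comparisons: the unipotent
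bidiagonal matrix, and the intersection of upper with lower triangular groups.

We borrow three further ideas. Section \ref{secA} applies the probabilistic
method to several actions at once, as in \cite[Lemma 2.1]{AB}. The dualities
and the quadratic form in Section \ref{seclin} are the reflection functors of
\cite{BGP} and the Tits form of a star-shaped quiver, and the reduction to a
fundamental region follows Kac \cite{Kac}. The exchange inequality in Section
\ref{secC} appears in \cite{dVR}.

\subsection{Further comments and implications}

Almost simple primitive groups in non-standard actions have bounded base size
\cite{LSh}. By Theorem \ref{main}, the greedy algorithm always finds a base of
bounded size for them, however it breaks ties. We have not computed the
constant in Theorem \ref{main}, and we make no claim about primitive groups of
other types.

Section \ref{secpre} collects the tools, and Section \ref{secA} proves Theorem
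\ref{thA}. The proof of Theorem \ref{thB} occupies Sections
\ref{secred}--\ref{secform}. Theorems \ref{thC} and \ref{main} are proved in
Section \ref{secC}.

\section{Definitions and preliminaries}\label{secpre}

All implied constants are absolute, random choices are uniform, and matrices
act on the right. We write $\fpr(x)$ for the proportion of points fixed by $x$.

Fix a run $\omega_1,\omega_2,\ldots$ of the greedy algorithm, continued
arbitrarily once a base is reached. Put $\tau_j=(\omega_1,\ldots,\omega_j)$ and
$K_j=G_{\tau_j}$. Then $|K_{j+1}|\le|(K_j)_\omega|$ for all $\omega\in\Omega$.

\subsection{Fixed point ratios}

If all non-trivial elements of $K\le\Sym(\Omega)$ have fixed point ratio at
most $\rho$, then averaging over $\Omega$ gives a point $\omega$ with
\begin{equation}\label{avg}
|K_\omega|-1\le\rho\,(|K|-1).
\end{equation}
Until Section \ref{secC}, $G$ is an almost simple primitive group of Lie type
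over $\F_q$. In particular, $|G:G_0|\le q^{O(1)}$. We need the following weak
form of the main theorem of Liebeck and Saxl.

\begin{Th}[\cite{LSa}]\label{LS}
There is an absolute constant $q_0$ such that, if $q\ge q_0$, then
$\fpr(x)\le q^{-1/3}$ for all $1\ne x\in G$.
\end{Th}

The next lemma is the second stage of our plan.

\begin{Lem}\label{finish}
Suppose that $|K_j|\le q^a$ with $a\ge1$.
\begin{enumerate}
\item The algorithm stops after $O(a)$ further steps.
\item If $t\ge1$ and $\fpr(x)\le q^{-t}$ for all $1\ne x\in G_0$, then it stops
after $O(1+a/t)$ further steps.
\end{enumerate}
\end{Lem}

\begin{proof}
Each step at least halves the order of a non-trivial stabiliser, which proves
(1) for $q<q_0$. For $q\ge q_0$, use \eqref{avg} and Theorem \ref{LS}.

In (2), applying \eqref{avg} to $K_i\cap G_0$ gives
$\log_q|K_{i+1}|\le\max(0,\log_q|K_i|-t)+c$ for an absolute constant $c$.
If $t\le2c$, then (1) suffices. Otherwise $\log_q|K_i|$ falls by at least $t/2$
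at each step until it is at most $c$, and then (1) applies.
\end{proof}

If $G_0$ has bounded rank, then $|G|\le q^{O(1)}$ and $\gr(G)=O(1)$ by Lemma
\ref{finish}. So, in Theorems \ref{thA} and \ref{thB}, we may assume that $G_0$
is classical and that $n$ exceeds any given constant.

\subsection{Classical groups}

Let $V=\F^n$, where $\F=\F_{q^2}$ in the unitary case and $\F=\F_q$ otherwise.
Orthogonal groups in odd dimension have $q$ odd. Let $I$ be the full isometry
group of $V$, with $I=\GL(V)$ in the linear case, and let $S\le I$ be the
quasisimple normal subgroup with $S/Z(S)=G_0$. Both $|I:S|$ and $|Z(S)|$ are at
most $q^{O(1)}$.

In the linear case, the pairing between $V$ and $V^*$ takes the place of a
form. A \emph{vector} is then an element of $V$ or of $V^*$, a \emph{subspace}
is a pair $W=(W',W'')$ with $W'\le V$ and $W''\le V^*$, and
$W^\perp=(\Ann\,W'',\Ann\,W')$. Sums, intersections, linear maps and statements
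about dimensions are understood componentwise. Witt's lemma remains valid, as
one sees by choosing bases adapted to $W'$ and $\Ann\,W''$. The pairs in (S2)
and (S3) become the totally singular and the non-degenerate subspaces with both
components of dimension $k$. An ordinary subspace $U$ is identified with
$(U,0)$.

Let $C(W)$ be the pointwise stabiliser of $W$ in $I$. Set $\delta=2$ in the
linear and unitary cases and $\delta=1$ otherwise, and put
\[
h(W)=\delta xy/2 .
\]
Here $x,y$ are the codimensions of the two components of $W$ in the linear
case, and $x=y=n-\dim W$ in the other cases. We call them the
\emph{codimensions} of $W$.

\begin{Lem}\label{witt}
\begin{enumerate}
\item The $C(W)$-orbit of a vector $v\notin W$ lies in $v+W^\perp$ and contains
a proportion at least $q^{-O(1)}$ of this coset.
\item If $X$ is spanned by $W$ and $t$ further vectors, then
\[
\log_q|C(W):C(X)|=h(W)-h(X)+O(t).
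\]
In particular, $\log_q|C(W)|=h(W)+O(n)$.
\end{enumerate}
\end{Lem}

\begin{proof}
By Witt's lemma, the orbit consists of those $v'\in(v+W^\perp)\setminus W$ on
which the quadratic or hermitian form, if there is one, has the same value as
on $v$. Choose a functional $f$ vanishing on $W$ with $f(v)=1$, and strengthen
$v'\notin W$ to $f(v')=1$. We obtain a soluble system of equations over $\F_q$
whose degrees sum to at most $4$. By Warning's theorem
\cite[Theorem 6.11]{LN}, a soluble system in $N$ variables with degree sum $d$
has at least $q^{N-d}$ solutions. This proves (1), and (2) follows by adding
one vector at a time.
\end{proof}

The \emph{distance} between subspaces $U$ and $U'$ is
$\dim (U+U')/(U\cap U')$, summed over the components in the linear case. Two
tuples of at most four subspaces are \emph{close} if corresponding entries are
at distance $O(1)$.

\begin{Lem}\label{dist}
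There are at most $q^{O(tn)}$ subspaces $U'$ at distance at most $t$ from $U$.
Each of them satisfies $|K_U|\le q^{O(tn)}|K_{U'}|$ for every $K\le I$.
\end{Lem}

\begin{proof}
Choose $t$ functionals whose common kernel meets $U$ in $U\cap U'$, and $t$
vectors which span $U'$ together with $U\cap U'$. These data and $U$ determine
$U'$. The elements of $K_U$ fixing the data form a subgroup of index at most
$|V|^{2t}$, and they stabilise $U'$.
\end{proof}

\subsection{Matrices}

A random matrix over a finite field has maximal rank with probability greater
than $1/4$. If its rank falls short of the maximum by $d$, then $\E(d)=O(1)$.
For a square matrix $g$, let $c(g)$ be the dimension of its centraliser
algebra.

\begin{Lem}\label{cent}
\begin{enumerate}
\item There are at most $|\F|^{2a}$ similarity classes in $M_a(\F)$, and the
centraliser of $g\in M_a(\F)$ in $\GL_a(\F)$ has order at least
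$|\F|^{c(g)-a}$.
\item For square matrices $g,y$ of any sizes,
$\dim\{\varphi\mid g\varphi=\varphi y\}\le\sqrt{c(g)c(y)}$.
\end{enumerate}
\end{Lem}

\begin{proof}
There are at most $2^a|\F|^a$ lists of invariant factors. The proportion of
units in a subalgebra of $M_a(\F)$ can be computed modulo the radical, and is a
product of at most $a$ factors, each at least $1/2$. This gives (1). For (2),
extend scalars, and let $m_{\alpha,i}(g)$ count the Jordan blocks of $g$ with
eigenvalue $\alpha$ and size at least $i$. The dimension in question is
$\sum_{\alpha,i}m_{\alpha,i}(g)m_{\alpha,i}(y)$, so the Cauchy--Schwarz
inequality applies.
\end{proof}

Given a basis $e_1,\ldots,e_a$, let $J$ be the bidiagonal matrix
$e_i\mapsto e_i+e_{i+1}$, where $e_{a+1}=0$. It is cyclic, so it commutes only
with polynomials in $J$.

\section{Non-subspace actions}\label{secA}

For large $n$, the description of the maximal subgroups in
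\cite[Chapters 3 and 4]{KL} shows that a primitive action not listed in
Definition \ref{subdef} is a non-subspace action in the sense of \cite{Bur}.
(We listed (S5) because the stabiliser in $G_0$ is reducible there.) So the
following theorem of Burness is available.

\begin{Th}[{\cite[Part I, Theorem 1]{Bur}}]\label{burness}
In a primitive non-subspace action of an almost simple classical group of
dimension $n$, every $x\in G$ of prime order satisfies
$\fpr(x)<|x^G|^{-1/2+1/n+\iota}$, where $\iota\le1/(n-2)$ if $n$ is
sufficiently large.
\end{Th}

For $x\in G_0$ with preimage $\hat x\in S$, let $\nu(x)$ be the least rank of
$\hat x-\alpha$ with $\alpha\in\F$. This number is constant on $G$-classes.

\begin{Prop}\label{two}
If the action is not a subspace action, then $|K_2|\le q^{O(n)}$.
\end{Prop}

\begin{proof}
Fix $s\ge1$ and consider the elements $x\in G_0$ with $\nu(x)=s$. There are at
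most $|\F|^{2ns+1}$ of them, so $|x^G|\le q^{O(ns)}$.

We claim that they fall into $q^{O(s)}$ classes. An isometry group or general
linear group of dimension $d$ has at most $q^{O(d)}$ classes \cite{FG}, and an
$I$-class in $S$ splits into at most $q^{O(1)}$ classes of $S$. This settles
the case $s\ge n/2$. If $s<n/2$, then some scalar multiple $y\in I$ of $\hat x$
has $\dim[V,y]=s$. So $[V,y]$ lies in a non-degenerate subspace $X$ of
dimension at most $2s$ such that $y$ is trivial on $X^\perp$. There are $O(s)$
orbits of $I$ on such subspaces, and the claim follows.

All eigenspaces of $\hat x$ other than a largest one have dimension at most
$n/2$. Hence, for large $n$, the proportion of $1$-subspaces of $V$ fixed by
$x$ is at most $|\F|^{-s}+2|\F|^{1-n/2}\le q^{-s/3}$.

Now choose independently two random points of $\Omega$ and $r$ random
$1$-subspaces of $V$. By Theorem \ref{burness}, the probability that some
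element of prime order in $G_0$ fixes all of them is at most
\[
\sum_{x^G}|x^G|\,\fpr(x)^2q^{-r\nu(x)/3}
\le\sum_{x^G}|x^G|^{5/n}q^{-r\nu(x)/3}
\le\sum_{s\ge1}q^{O(s)-rs/3},
\]
where $x^G$ runs over the classes of such elements. This is less than $1$ for a
suitable absolute constant $r$. So some two-point stabiliser in $G_0$ has a
regular orbit on $r$-tuples of $1$-subspaces, and its order is at most $|V|^r$.
Since $G$ is transitive, $K_2$ is a two-point stabiliser of least order. Thus
$|K_2|\le|G:G_0||V|^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
For large $n$, proper subgroups of $G_0$ have index at least $q^{n/2}$
\cite[\S5.2]{KL}. So Theorem \ref{burness}, applied to a power of prime order,
gives $\fpr(x)\le q^{-n/6}$ for all $1\ne x\in G_0$. Now use Proposition
\ref{two} and Lemma \ref{finish}(2).
\end{proof}

\section{Subspace actions: first reductions}\label{secred}

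Small values of $k$ are handled by a bound on stabiliser chains. Sharper bounds
of this kind are given in \cite{KR}.

\begin{Lem}\label{smallk}
In cases {\rm(S1)--(S4)} we have $\gr(G)=O(k^2n)$.
\end{Lem}

\begin{proof}
We first show that the chain $K_j\cap G_0$ has $O(k^2n)$ strict inclusions.
For ordinary $k$-subspaces $U_1,U_2,\ldots$, let $A_j$ be the algebra of
endomorphisms of $V$ preserving $U_1,\ldots,U_j$, and let $d_j$ be the
dimension of its restriction to $U_1+\dots+U_j$. The span grows at most $n$
times, and then $d_{j+1}\le d_j+k^2$. If it does not grow and
$A_{j+1}\ne A_j$, then $d_{j+1}<d_j$. So $A_j$ changes at most $n(1+k^2)$
times. For pairs, apply this to both $V$ and $V^*$. For quadratic forms
$Q_1,Q_2,\ldots$, the stabiliser depends only on $Q_1$ and the span of the
linear forms $\sqrt{Q_i-Q_1}$, so it changes at most $n+1$ times.

Over the remaining steps, the indices $|K_j:K_{j+1}|$ have product at most
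$|G:G_0|$. While $|K_j|\ge q$, each index is at least $2$, and it is at least
$q^{1/3}/2$ if $q\ge q_0$, by \eqref{avg}. So only $O(1)$ of these steps have
$|K_j|\ge q$, and Lemma \ref{finish}(1) completes the proof.
\end{proof}

From now on we assume that $k\ge k_0$, where $k_0$ is a large absolute constant
chosen last. None of the implied constants in the estimates below depends on
$k_0$. Case (S5) is postponed to the end of Section \ref{secform}, so let
$\Omega$ be as in (S1)--(S3).

Let $\hO$ be the $I$-orbit containing $\Omega$, so
$|\hO|\le q^{O(1)}|\Omega|$. Every coset of $S$ in $I$ contains an element $g$
with $g-1$ of bounded rank. Hence every member of $\hO$ is at distance $O(1)$
from a member of $\Omega$. For $\sigma\in\hO^j$ put
\[
\lambda(\sigma)=\log_q|I_\sigma|,\qquad
\mu(\sigma)=|\sigma^I|/|\hO|^j=q^{-\lambda(\sigma)}|I|/|\hO|^j.
\]
Write $U_j$ for the subspace $\omega_j$, and put $W_j=U_1+\dots+U_j$,
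$I_j=I_{\tau_j}$ and $\lambda_j=\lambda(\tau_j)$. For tuples from $\Omega$ we
have $\log_q|G_\sigma|=\lambda(\sigma)+O(1)$. Therefore
\begin{equation}\label{greedy}
\lambda_{j+1}\le\lambda(\tau_j,U)+O(1)\quad\text{for all }U\in\Omega .
\end{equation}
Equivalently, no $I_j$-orbit meeting $\Omega$ is more than $q^{O(1)}$ times as
long as that of $U_{j+1}$.

The next two lemmas do not use primitivity.

\begin{Lem}\label{random}
Let $X$ be a subspace, let $t\ge0$ be an integer, and let $U$ be random in
$\Omega$ or in $\hO$. With probability at least $1-q^{O(1)-t}$,
\[
\dim(U\cap X)\le\max(0,\dim X+k-n+t).
\]
In that event, if $X$ has codimension $x$, then $X+U$ has codimension at most
$\max(x-k,t)$.
\end{Lem}

\begin{proof}
By Lemma \ref{witt}, the $I$-orbit of a vector $v\ne0$ has size at least
$|\F|^{n-O(1)}$. So $\Pb(v\in U)\le|\F|^{k-n+O(1)}$. Apply Markov's inequality
to the number of non-zero vectors in $U\cap X$.
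\end{proof}

The following bound is a crude version of estimates in \cite[\S3]{GK}.

\begin{Lem}\label{fprsub}
If $1\ne x\in G_0$, then $\fpr(x)\le q^{-k/2+O(1)}$.
\end{Lem}

\begin{proof}
It suffices to take $U$ random in $\hO$. In the linear case we use only its
first component. Suppose that $\hat x-\alpha$ has rank at most $n/4$. An
invariant subspace lies in the kernel of this non-zero map or meets its image.
As in the last proof, $\Pb(v\in U^\perp)\le|\F|^{-k+O(1)}$ and
$\Pb(v\in U)\le|\F|^{k-n+O(1)}$ for $v\ne0$. So the two events have
probabilities at most $q^{-k+O(1)}$ and $q^{-n/4+O(1)}$.

Now let $\nu(x)>n/4$, and choose a random non-zero $u\in U$. The probability
that $u$ is an eigenvector of $\hat x$ is at most $q^{-n/4+O(1)}$. Given any
other value of $u$, the distribution of $U$ is invariant under
$C(\langle u\rangle)$, and the orbit of $u\hat x$ under this group has size at
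least $|\F|^{n-O(1)}$. So $u\hat x\in U$ with probability at most
$|\F|^{k-n+O(1)}$. Since $n\ge2k$, the lemma follows.
\end{proof}

By Lemmas \ref{finish}(2) and \ref{fprsub}, Theorem \ref{thB} holds in cases
(S1)--(S3) once we show that
\begin{equation}\label{goal}
\lambda_j=O(n)\quad\text{for some }j=O(n/k).
\end{equation}

\section{Linear groups acting on subspaces}\label{seclin}

In this section we prove \eqref{goal} in case (S1). Here $I=\GL(V)$, all
subspaces are ordinary ones, and $\hO=\Omega$.

\subsection{Random tuples of linear maps}

Fix $j\ge4$. In this subsection $a$ and $k$ are arbitrary non-negative
integers. Let $\varphi_1,\ldots,\varphi_j:\F_q^k\to\F_q^a$ be independent
random linear maps, and let $\Phi:\F_q^{jk}\to\F_q^a$ be their sum. Put
\begin{gather*}
\End(\Phi)=\{(g_1,\ldots,g_j,y)\in M_k(\F_q)^j\times M_a(\F_q)\mid
g_i\varphi_i=\varphi_iy\text{ for all }i\},\\
\chi(a,k)=a^2+jk^2-jak.
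\end{gather*}
Counting equations shows that $\dim\End(\Phi)\ge\chi(a,k)$. Equality holds if
$\Phi$ is injective, and also if every $\varphi_i$ is surjective.

If $\Phi$ is surjective, then $\End(\Phi)$ is the algebra of block-diagonal
matrices preserving $\ker\Phi$. If every $\varphi_i$ is injective, then it is
the algebra of matrices $y$ preserving all their images. Passing to
annihilators and transposes gives two dualities, both of which preserve $\chi$.
\begin{enumerate}
\item[(D1)] For $a\le jk$, the distribution of $\dim\End(\Phi)$, given that
$\Phi$ is surjective, is the same for $(a,k)$ and $(jk-a,k)$.
\item[(D2)] For $k\le a$, its distribution, given that every $\varphi_i$ is
injective, is the same for $(a,k)$ and $(a,a-k)$.
\end{enumerate}

\begin{Lem}\label{quiver}
Suppose that $2k\le a$.
\begin{enumerate}
\item If $a\le jk/2$, then $\E|\End(\Phi)|\le q^{O(jk)}$.
\item In all cases, $\E\dim\End(\Phi)\le\max(0,\chi(a,k))+O(j^2a)$.
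\end{enumerate}
\end{Lem}

\begin{proof}
We have
$\E|\End(\Phi)|=\sum_y\bigl(\sum_g\Pb(g\varphi_1=\varphi_1y)\bigr)^j$.
Group the terms by similarity class and write $c(y)=u^2$, $c(g)=v^2$. Then
Lemma \ref{cent} gives
\begin{equation}\label{moment}
\log_q\E|\End(\Phi)|\le\chi(a,k)
-\min_{0\le u\le a,\ 0\le v\le k}\chi(u,v)+O(a+jk),
\end{equation}
where $u,v$ are real.

(1) Here $\chi(a,k)=a(a-jk/2)+jk(k-a/2)\le0$. If $\chi(u,v)<0$, then scaling
$(u,v)$ up until $u=a$ or $v=k$ does not increase $\chi$. Moreover, $\chi(a,v)$
is decreasing for $v\le a/2$, and $\chi(u,k)$ is decreasing for $u\le jk/2$. So
the minimum in \eqref{moment} is $\chi(a,k)$, as required.

(2) Write $f(a,k)$ for the expectation. If $j=4$, then
$\chi(u,v)=(u-2v)^2\ge0$, and we are done by \eqref{moment} and Jensen's
inequality. So let $j\ge5$.

Adding a matrix $\Delta$ of rank $t$ to $\Phi$ changes $\dim\End(\Phi)$ by at
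most $t(a+jk)$. Indeed, with $g=\mathrm{diag}(g_1,\ldots,g_j)$, the conditions
$g\Delta=0=\Delta y$ amount to that many linear equations. Now replace a random
matrix by one chosen at random among the nearest matrices of maximal rank, in
the rank metric. By symmetry the result is uniform among the matrices of
maximal rank, and the expected rank of the change is $O(1)$. Consequently,
conditioning $\Phi$, or every $\varphi_i$, to have maximal rank changes
$f(a,k)$ by $O(j(a+jk))$. This holds for all $a$ and $k$.

It follows that $f(a,k)=\chi(a,k)+O(j(a+jk))$ whenever $a\ge jk$ or $a\le k$.
If $2k\le a\le jk/2$, then $f(a,k)=O(jk)$ by (1). It remains to treat
$jk/2<a<jk$. Put $a'=jk-a<jk/2$. By (D1),
\[
f(a,k)=f(a',k)+O(j^2a).
\]
If $a'\le k$ or $a'\ge2k$, then one of the cases just treated applies to
$(a',k)$. Otherwise put $k'=a'-k$. By (D2), $f(a,k)=f(a',k')+O(j^2a)$, where
$2k'\le a'$ and $a'<2k<4a/5$. We repeat the argument with $(a',k')$. The errors
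are bounded by a geometric series with sum $O(j^2a)$.
\end{proof}

\subsection{The greedy sequence}

Put $m=\lfloor n/k\rfloor\ge2$.

\begin{Lem}\label{early}
The sum $U_1+\dots+U_{m-1}$ is direct, $\mu(\tau_{m+1})\ge q^{-m^{O(1)}}$, and
$W_{m+1}$ has codimension at most $m^{O(1)}$.
\end{Lem}

\begin{proof}
For $j\le m-1$, the subspaces $U$ with $U\cap W_j=0$ form a single
$I_j$-orbit, which contains at least a quarter of $\Omega$. By \eqref{greedy},
the orbit of $U_{j+1}$ contains a proportion at least $q^{-O(1)}$ of $\Omega$.
So Lemma \ref{random} gives
\[
\dim(U_{j+1}\cap W_j)\le\max(0,(j+1)k-n+O(1)).
\]
The right side is $0$ for $j\le m-2$, since $k\ge k_0$, and is $O(1)$ for
$j=m-1$. Also $\mu(\tau_m)\ge q^{-O(m)}$.

For $U\in\Omega$, let $R$ be the kernel of the addition map
$U_1\oplus\dots\oplus U_m\oplus U\to V$, and let $R_i$ be the kernel of the
projection of $R$ to the $i$-th summand. The isomorphism type of
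$(R;R_1,\ldots,R_{m+1})$ determines the $I$-orbit of $(\tau_m,U)$. Indeed, an
isomorphism between two such systems induces isomorphisms between the images of
the projections. These extend to the summands, pass to the quotients by the two
kernels, and then extend to $V$.

Apply Lemma \ref{random}, with a suitable $t=O(m)$, to $W_m$ and to each sum of
$m-1$ of $U_1,\ldots,U_m$. For at least half of all $U$, every $R_i$ has
dimension $O(m)$ and $W_m+U$ has codimension $O(m)$. For these $U$ there are
$O(m)$ possible values of $\dim R$, and the $R_i$ span a space of dimension
$O(m^2)$. So these $U$ lie in at most $q^{O(m^5)}$ orbits of $I_m$, and
\eqref{greedy} gives the bound on $\mu(\tau_{m+1})$.

Finally, the expected number of functionals vanishing on $m+1$ random members
of $\Omega$ is at most $1+q^{n-(m+1)k}\le2$. Hence
$|V/W_{m+1}|\le2/\mu(\tau_{m+1})$.
\end{proof}

\begin{Lem}\label{middle}
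We have $\lambda_{m+3}\le m^{O(1)}n$.
\end{Lem}

\begin{proof}
If the codimension of $W_{m+1}$ exceeds $k$, then $n\le m^{O(1)}$ by Lemma
\ref{early}, and the trivial bound $\lambda_{m+3}\le n^2$ suffices. So assume
that it is at most $k$. We use Lemma \ref{quiver} with $a=n$ and $j\le m+3$.
With probability at least $1-jq^{k-n}\ge1/2$ all the $\varphi_i$ are injective.
In that event their images form a random $\sigma\in\Omega^j$, and
$|I_\sigma|\le|\End(\Phi)|$.

First let $j=m+2$ and $\chi=\chi(n,k)$. Apply Markov's inequality to the
non-negative variable $\dim\End(\Phi)-\max(0,\chi)$. By Lemma \ref{quiver}(2),
at least half of all $\sigma\in\Omega^{m+2}$ satisfy
\[
\lambda(\sigma)\le\max(0,\chi)+O(m^2n).
\]
Their initial segments of length $m+1$ form an $I$-invariant set $\mathcal A$,
which contains at least half of $\Omega^{m+1}$.

Join two members of $\Omega$ if they meet in dimension $k-1$. This graph is
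connected and regular. By \cite[Theorem 9.3.3]{BCN} its eigenvalues are
\[
\theta_i=q^{i+1}[k-i][n-k-i]-[i]\quad(0\le i\le k),
\qquad\text{where }[l]=(q^l-1)/(q-1),
\]
so $|\theta_i|\le\theta_0/q$ for $i\ge1$. Consider the random walk on
$\Omega^{m+1}$ which moves every entry independently to a neighbour. Its
transition operator has norm at most $1/q$ on functions of mean zero. So two
subsets of densities $\alpha$ and $\beta$ are joined by a walk of length $r$
whenever $\alpha\beta>q^{-r}\sqrt{\alpha\beta}$. Apply this to $\mathcal A$ and
the orbit of $\tau_{m+1}$. By Lemma \ref{early}, some member of $\mathcal A$
has each entry at distance at most $m^{O(1)}$ from the corresponding entry of
$\tau_{m+1}$. Lemma \ref{dist}, used $m+1$ times, and \eqref{greedy} now give
\[
\lambda_{m+2}\le\max(0,\chi)+m^{O(1)}n.
\]
If $\chi\le0$, we are done. Otherwise, since
$\log_q(|I|/|\Omega|^{m+2})=\chi+O(m)$, we obtain
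\begin{equation}\label{dense}
\mu(\tau_{m+2})\ge q^{-m^{O(1)}n}.
\end{equation}

Now let $j=m+3$. Both $n$ and $jk-n$ are at least $2k$, and one of them is at
most $jk/2$. By Lemma \ref{quiver}(1) and (D1), the expectation of
$|\End(\Phi)|$, given that $\Phi$ is surjective, is at most $q^{O(n)}$. So the
sum of $|I_\sigma|$ over the tuples $\sigma\in\Omega^{m+3}$ which span $V$ is
at most $q^{O(n)}|\Omega|^{m+3}$. At least a quarter of all $U$ satisfy
$W_{m+2}+U=V$. Restricting the sum to the $I$-images of the resulting tuples
gives
\[
\tfrac14\,\mu(\tau_{m+2})\min_{U\in\Omega}q^{\lambda(\tau_{m+2},U)}
\le q^{O(n)}.
\]
The lemma follows from \eqref{dense} and \eqref{greedy}.
\end{proof}

\begin{Prop}\label{S1}
Statement \eqref{goal} holds in case {\rm(S1)}.
\end{Prop}

\begin{proof}
In a space $E\oplus E$ with $\dim E=k$, consider the two summands and the
graphs of $1$, $J$ and $J^\top$. A linear map preserving these five subspaces
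is $g\oplus g$, where $g$ is a polynomial both in $J$ and in $J^\top$. So $g$
is upper and lower triangular with constant diagonal, and hence scalar.

Let $X$ be a complement to $W_{m-1}$ in $V$. Since
$2k\le\dim(U_1\oplus X)<3k$, this space is the sum of two $2k$-subspaces with
non-zero intersection. Take five subspaces as above in each of them. Take also
a $k$-subspace of $U_1\oplus\dots\oplus U_{m-1}$ which projects onto every
summand. Only scalars in $I_{m-1}$ preserve all eleven subspaces.

Hence, for $j\ge m-1$, one of the eleven has an $I_j$-orbit of length at least
$(|I_j|/q)^{1/11}$. By \eqref{greedy},
$\lambda_{j+1}\le\frac{10}{11}\lambda_j+O(1)$. Starting from Lemma
\ref{middle}, we reach $\lambda_j=O(n)$ with $j=m+O(\log m)$.
\end{proof}

\section{The remaining subspace actions}\label{secform}

Let $\Omega$ be as in (S2) or (S3). For a tuple $\sigma$ of subspaces with sum
$W$, define its \emph{excess} to be
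\[
\varepsilon(\sigma)=\lambda(\sigma)-h(W)=\log_q|I_\sigma:C(W)|+O(n),
\]
where the equality comes from Lemma \ref{witt}. Put
$\varepsilon_j=\varepsilon(\tau_j)$. The excess is always at least $-O(n)$. By
Lemma \ref{dist}, each of $\lambda$, $\log_q\mu$ and $\varepsilon$ differs by
$O(n)$ on close tuples.

We first show that it is enough to control the excess after a few steps.

\begin{Prop}\label{continue}
If $\varepsilon_i=O(n)$ for some $i\in\{2,4\}$, then \eqref{goal} holds.
\end{Prop}

\begin{proof}
Let $j\ge i$, and let $x_j,y_j$ be the codimensions of $W_j$. By Lemma
\ref{random}, there are an absolute constant $c$ and $U\in\Omega$ such that
$\dim(U\cap W_j^\perp)\le c$ and the codimensions of $W_j+U$ are at most
$\max(x_j-k,c)$ and $\max(y_j-k,c)$. If $g\in C(W_j)$ stabilises $U$, then
$g-1$ maps $U$ into $U\cap W_j^\perp$. So $|C(W_j)_U:C(W_j+U)|\le q^{O(k)}$.
By Lemma \ref{witt}, the orbit of $U$ under $C(W_j)\le I_j$ has length at least
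$q^{h(W_j)-h(W_j+U)-O(k)}$. Thus \eqref{greedy} gives
\begin{equation}\label{step}
\lambda_{j+1}\le\varepsilon_j+h(W_j+U)+O(k).
\end{equation}

Put $N=\lceil3n/k\rceil$. Let $l$ be the first index with $i\le l<i+N$ and
$\min(x_l,y_l)<k+c$, and let $l=i+N$ if there is none. For $i\le j<l$ put
\[
\eta_j=h(W_{j+1})-\delta(x_j-k)(y_j-k)/2\ge0 .
\]
By \eqref{step}, $\varepsilon_{j+1}\le\varepsilon_j-\eta_j+O(k)$. Summing over
$j$, we find that
\begin{equation}\label{sum}
\varepsilon_l=O(n)\quad\text{and}\quad\sum_{i\le j<l}\eta_j=O(n).
\end{equation}

Suppose that $l=i+N$. The sequence $s_j=\sqrt{x_jy_j}$ is non-increasing and at
most $n$. So $s_{j+1}\ge s_j-k/2$ for at least $n/k$ indices $j$ with
$i\le j<l$. For each of them, $s_j\ge k$ and $(x_j-k)(y_j-k)\le(s_j-k)^2$, so
\[
2\eta_j\ge(s_j-k/2)^2-(s_j-k)^2\ge k^2/4.
\]
Hence $\sum\eta_j\ge nk/8$, which contradicts \eqref{sum} because $k\ge k_0$.

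Therefore $\min(x_l,y_l)<k+c$. For $j=l$ we then have $h(W_l+U)=O(n)$, and
\eqref{step} and \eqref{sum} give $\lambda_{l+1}=O(n)$.
\end{proof}

\subsection{Non-degenerate subspaces}

\begin{Prop}\label{S3}
In case {\rm(S3)} we have $\varepsilon_2=O(n)$.
\end{Prop}

\begin{proof}
Since $h(W_2)\ge\delta(n-2k)^2/2$ and $S$ is transitive on $\Omega$, it
suffices to find $\sigma\in\Omega^2$ with
$\lambda(\sigma)\le\delta(n-2k)^2/2+O(n)$.

Let $E$ have basis $e_1,\ldots,e_{2l}$, and set $e_{2l+1}=0$. Let $p_1$ fix
$e_i$ for even $i$ and send $e_i$ to $e_{i+1}$ for odd $i$. Define $p_2$ in the
same way with the parities exchanged. Then $p_1,p_2$ are idempotents of rank
$l$, and $p_1+p_2=J$.

In the linear case, $\Omega$ is the set of idempotents of rank $k$. Take $l=k$
and $E\le V$, and extend $p_1,p_2$ by zero on a complement. Their common
centraliser commutes with $J\oplus0$, so its order is at most
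$q^{2k+(n-2k)^2}$.

In the other cases take $l=\lfloor k/2\rfloor-1$. Then $V$ contains a
non-degenerate subspace $W=E\oplus E^*$ with $E$ and $E^*$ totally singular.
Let $P_i$ act as $p_i$ on $E$, as its adjoint on $E^*$ and as zero on
$W^\perp$. It is the orthogonal projection onto a sum $X_i$ of $l$ hyperbolic
planes. An isometry stabilising $X_1$ and $X_2$ commutes with
$P_1+P_2=J\oplus J^\top\oplus0$. So it preserves $W$, and its restriction to
$W$ is determined by the images of two vectors. Hence
\[
\lambda(X_1,X_2)\le h(W)+O(n)=\delta(n-2k)^2/2+O(n).
\]
By Witt's lemma, each $X_i$ lies in a member of $\hO$, with codimension at most
$3$. So $(X_1,X_2)$ is close to a pair in $\Omega^2$, and Lemma \ref{dist}
applies.
\end{proof}

\subsection{Totally singular subspaces}

Now $\hO$ is the set of all totally singular $k$-subspaces. Two of them, $T$
and $X$, are \emph{opposite} if $X\cap T^\perp=0$. By Witt's lemma, the
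$I$-orbit of a pair $(T,X)$ is determined by $\dim(X\cap T)$ and
$\dim(X\cap T^\perp)$.

\begin{Lem}\label{opp}
If $\dim(X\cap T^\perp)=O(1)$, then $X$ is at distance $O(1)$ from a subspace
opposite to $T$.
\end{Lem}

\begin{proof}
Choose complements $X_0$ to $X\cap T^\perp$ in $X$ and $T_0$ to
$T\cap X^\perp$ in $T$. Then $X_0\oplus T_0$ is non-degenerate. Its orthogonal
complement contains $T\cap X^\perp$, and therefore also a totally singular
subspace $Y$ dual to $T\cap X^\perp$. Take $X_0\oplus Y$.
\end{proof}

Fix an opposite pair $(T,X)$ and write $V=X\oplus V_0\oplus T$, where
$V_0=(X+T)^\perp$. The stabiliser of the pair is $L\times I(V_0)$, where
$L=\GL(X)$ and $I(V_0)$ is the isometry group of $V_0$. Every member of $\hO$
opposite to $T$ is a graph
\[
Y(A,B)=\{u+uA+uB\mid u\in X\},\qquad A:X\to V_0,\quad B:X\to T.
\]
We identify $B$ with the form $(u,u')\mapsto(uB,u')$, and write $\mathcal F$
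for the space of all such sesquilinear forms on $X$. The graph is totally
singular precisely when
\begin{equation}\label{ts}
(uA,u'A)=-(uB,u')-(u,u'B)\quad\text{and}\quad Q(uA)=-(uB,u)
\end{equation}
for all $u,u'\in X$. The second equation is present only if $V$ carries a
quadratic form $Q$.

For each $A$, the solutions $B$ form a coset of an $\F_q$-subspace
$\Sigma\le\mathcal F$. It consists of the alternating, symmetric or
skew-hermitian forms in the orthogonal, symplectic or unitary case,
respectively. In the linear case, $L=\GL_k(q)^2$, the space $\mathcal F$
consists of pairs of pairings between the components of $X$, and $\Sigma$ is
the subspace on which one pairing is the negative of the other. In every case,
\[
|L|=q^{\delta k^2+O(1)},\qquad|\Sigma|=q^{\delta k^2/2+O(k)},\qquad
|\hO|=\frac{|I:C(X)|}{|L|}=q^{\delta k(n-2k)+O(k)}|\Sigma|,
\]
and there are $q^{\delta k(n-2k)}$ choices for $A$.

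\begin{Lem}\label{forms}
\begin{enumerate}
\item There exists $Y\in\hO$ with $\mu(T,X,Y)\ge q^{-O(k)}$.
\item If $Y_1,Y_2$ are independent random subspaces opposite to $T$, then
$\E\,q^{\varepsilon(T,X,Y_1,Y_2)}\le q^{O(n)}$.
\end{enumerate}
\end{Lem}

\begin{proof}
For $g\in L$, let $\mathcal F^g$ and $\Sigma^g$ be the sets of $g$-invariant
forms. An invariant form intertwines $g$ with its inverse adjoint, whose
centraliser has the same dimension. So Lemma \ref{cent} gives
$|\mathcal F^g|\le q^{O(k)}|C_L(g)|$ and then
\begin{equation}\label{burnside}
\sum_{g\in L}|\mathcal F^g|\le q^{O(k)}|L|.
\end{equation}

(1) By \eqref{burnside}, $L$ has at most $q^{O(k)}$ orbits on $\mathcal F$.
Consider the graphs $Y(A,B)\in\hO$ for which $A$ has maximal rank. There are at
least $q^{-O(k)}|\hO|$ of them. By \eqref{ts}, $B$ determines the forms pulled
back along $A$. It also determines $\ker A$, which is zero if $A$ is injective
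and is the radical of the pulled-back sesquilinear form if $A$ is surjective.
By Witt's lemma, $B$ determines $A$ up to $I(V_0)$. So these graphs lie in at
most $q^{O(k)}$ orbits of $L\times I(V_0)$, and one orbit has length at least
$q^{-O(k)}|\hO|$. The same count shows that $\mu(T,X)\ge q^{-O(k)}$, and (1)
follows.

(2) We claim that $|\Sigma^g|^2\le q^{O(k)}|\mathcal F^g|$. In the linear case
$|\Sigma^g|^2=|\mathcal F^g|$. Otherwise, decompose $X$ into cyclic
$\F[g]$-modules $M_i$, and let $f_{ij}$ be the number of invariant sesquilinear
pairings on $M_i\times M_j$. Then $|\mathcal F^g|=\prod_{i,j}f_{ij}$,
$f_{ij}=f_{ji}$ and $f_{ii}\le|M_i|$. Also
$|\Sigma^g|\le\prod_{i\le j}f_{ij}$, which proves the claim.

Write $Y_i=Y(A_i,B_i)$. An isometry stabilising $T,X,Y_1,Y_2$ induces some
$g\in L$ preserving $B_1$ and $B_2$. If $g=1$, then the isometry fixes all four
subspaces pointwise. So it suffices to bound the expected number of $g$
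preserving both forms. Given $A_1$ and $A_2$, the forms are independent and
uniform in cosets of $\Sigma$, and each coset contains at most $|\Sigma^g|$
invariant forms. By the claim and \eqref{burnside}, the expected number is at
most
\[
\sum_{g\in L}|\Sigma^g|^2/|\Sigma|^2\le q^{O(k)}|L|/|\Sigma|^2\le q^{O(k)}.
\qedhere
\]
\end{proof}

\begin{Prop}\label{S2}
In case {\rm(S2)} we have $\varepsilon_4=O(n)$.
\end{Prop}

\begin{proof}
By Lemma \ref{random}, at least half of all $U\in\Omega$ satisfy
$\dim(U\cap U_1^\perp)=O(1)$, and these lie in $O(1)$ orbits of $I_1$. So
$\mu(\tau_2)\ge q^{-O(1)}$ by \eqref{greedy}. A second application of Lemma
\ref{random} gives $\dim(U_2\cap U_1^\perp)=O(1)$. By Lemma \ref{opp}, $\tau_2$
is close to an opposite pair. Hence Lemma \ref{forms}(1), Lemma \ref{dist} and
\eqref{greedy} give
\[
\mu(\tau_3)\ge q^{-O(n)}.
\]

By Lemma \ref{random}, there is a set $\mathcal T$, containing at least half of
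$\Omega$, whose members $T$ have the following two properties. First,
$\dim(U_i\cap T^\perp)=O(1)$ for $i=1,2,3$. Second, the codimensions of $W_3+T$
exceed those of $W_4$ by at most $O(1)$.

The $I$-images of the quadruples $(T,\tau_3)$ with $T\in\mathcal T$ form a set
of size at least $q^{-O(n)}|\hO|^4$. Let $\mathcal Q$ be the set of quadruples
in $\hO^4$ whose last three entries are opposite to the first. By Lemma
\ref{opp}, each of these images is close to a member of $\mathcal Q$. By the
first part of Lemma \ref{dist}, at least $q^{-O(n)}|\hO|^4$ members of
$\mathcal Q$ arise in this way. On the other hand, Lemma \ref{forms}(2) shows
that
\[
\sum_{\sigma\in\mathcal Q}q^{\varepsilon(\sigma)}\le q^{O(n)}|\hO|^4 .
\]
So one of the members that arise has excess $O(n)$. Therefore
$\varepsilon(\tau_3,T)=O(n)$ for some $T\in\mathcal T$, and \eqref{greedy}
gives $\lambda_4\le h(W_3+T)+O(n)\le h(W_4)+O(n)$.
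\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Lemma \ref{smallk} deals with (S4), and with (S1)--(S3) when $k<k_0$. For
$k\ge k_0$, statement \eqref{goal} holds by Propositions \ref{S1},
\ref{continue}, \ref{S3} and \ref{S2}.

It remains to consider (S5), with $n$ large. Since $k$ is odd, an opposite pair
contains one subspace from each of the two $G_0$-orbits on totally singular
$k$-subspaces, and $\Omega$ is the set of all such unordered pairs. Lemma
\ref{fprsub}, applied to one of these orbits, gives
$\fpr(x)\le q^{-n/4+O(1)}$ for $1\ne x\in G_0$.

In Lemma \ref{forms}(2) we now have $V_0=0$ and $X+T=V$, so
$\varepsilon=\lambda$. The intersection $Y_2\cap Y_1^\perp=Y_1\cap Y_2$ is
isomorphic to the radical of the random alternating form $B_1-B_2$, so its
expected size is at most $1+q$. By Markov's inequality, some choice satisfies
both $\lambda(T,X,Y_1,Y_2)=O(n)$ and $\dim(Y_1\cap Y_2)=O(1)$. By Lemmas
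\ref{opp} and \ref{dist}, two points of $\Omega$ have a stabiliser of order at
most $q^{O(n)}$. Thus $|K_2|\le q^{O(n)}$, and $\gr(G)=O(1)$ by Lemma
\ref{finish}(2).
\end{proof}

\section{Symmetric and alternating groups}\label{secC}

\begin{proof}[Proof of Theorem \ref{thC}]
Put $\ell=n/r$ and $B=\ell\log n/\log(e\ell)$. Since $|\Omega|\le(e\ell)^r$, it
suffices to prove that $\gr(G)=O(B)$. Observe that $\ell$ and
$\sqrt\ell\log n$ are both $O(B)$.

The stabiliser in $\Sym(n)$ of a sequence of subsets is the direct product $Y$
of the symmetric groups on the cells of a partition, and
$|Y\cap\Alt(n)|=\lceil|Y|/2\rceil$. So every greedy step for $\Alt(n)$, except
possibly the last, is also a greedy step for $\Sym(n)$. We may therefore take
$G=\Sym(n)$.

Consider a step at which the cells have sizes $a_i$, the largest being
$a\ge2$. Suppose that the new subset meets the $i$-th cell in $r_i$ points. Its
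orbit has length $\prod_i\binom{a_i}{r_i}$. Moving one of its points to another
cell cannot lengthen the orbit, so
\[
\frac{r_i}{a_i+1}\le\frac{r_j+1}{a_j+1}\quad\text{for all }i,j.
\]
Put $\theta=\max_ir_i/(a_i+1)$. Then
\begin{equation}\label{quota}
\theta(a_i+1)-1\le r_i\le\theta(a_i+1)\quad\text{for all }i.
\end{equation}
If $\theta>1/2$, then $2r_i\ge a_i$ for all $i$, contrary to $2r<n$. So
$\theta\le1/2$. Set $\theta_0=1/(4\sqrt\ell)$. We count the steps in three
cases.

\medskip
\noindent\textbf{Case 1:} $\theta\le\theta_0$. Here $r_i\le2\theta_0a_i$, so
the orbit has length at least
$\prod_{r_i>0}(a_i/r_i)^{r_i}\ge(2\sqrt\ell)^r$. The product of all the orbit
lengths is $n!$, so there are $O(B)$ such steps.

\medskip
\noindent\textbf{Case 2:} $\theta(a+1)\le1$. By \eqref{quota}, every $r_i$ is
at most $1$, and $r_i=0$ if $a_i=1$. So the number of cells increases by $r$,
and there are at most $\ell$ such steps.

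\medskip
\noindent\textbf{Case 3:} $\theta>\theta_0$ and $\theta(a+1)>1$. By
\eqref{quota} and the bound $\theta\le1/2$, every new cell has size at most
$(1-\theta)(a+1)$. This is less than $a$, and it is at most $(1-\theta_0/2)a$
if $a\ge2/\theta_0$. So there are
$O(\theta_0^{-1}\log n)=O(\sqrt\ell\log n)$ such steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use the classification of finite simple groups, and may ignore finitely many
socles. If $G_0$ is alternating, then the result follows from Theorem \ref{thC}
and \eqref{lower} for actions on subsets, and from \cite[Theorem 1.2]{dVR} for
all other actions. If $G_0$ is of Lie type, then Theorem \ref{thA} and Lemma
\ref{finish} leave only subspace actions with $n$ large. For these,
$|G|\ge q^{n^2/3}$ and $|\Omega|\le q^{2kn}$, so $b(G)\ge n/(6k)$ by
\eqref{lower}. Theorem \ref{thB} completes the proof.
\end{proof}

\begin{thebibliography}{99}

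\bibitem{AB} M. Anagnostopoulou-Merkouri and T. C. Burness, On the regularity
number of a finite group and other base-related invariants, arXiv:2405.15300.

\bibitem{Bay} A. A. Baykalov, Base sizes for finite linear groups with solvable
stabilisers, arXiv preprint, 2024.

\bibitem{BGP} I. N. Bernstein, I. M. Gelfand and V. A. Ponomarev, Coxeter
functors and Gabriel's theorem, \emph{Russian Math. Surveys} 28 (1973), 17--32.

\bibitem{Bl} K. D. Blaha, Minimum bases for permutation groups: the greedy
approximation, \emph{J. Algorithms} 13 (1992), 297--306.

\bibitem{BdR} S. Brenner, C. del Valle and C. M. Roney-Dougal, Irredundant
bases for soluble groups, arXiv:2501.03003.

\bibitem{BCN} A. E. Brouwer, A. M. Cohen and A. Neumaier,
\emph{Distance-regular graphs}, Springer, 1989.

\bibitem{Bur} T. C. Burness, Fixed point ratios in actions of finite classical
groups, I--IV, \emph{J. Algebra} 309 (2007), 69--138, and 314 (2007), 693--788.

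\bibitem{Cam} P. J. Cameron, \emph{Permutation groups}, Cambridge University
Press, 1999.

\bibitem{dV} C. del Valle, Greedy base sizes for sporadic simple groups,
arXiv:2408.14139.

\bibitem{dVR} C. del Valle and C. M. Roney-Dougal, On Cameron's greedy
conjecture, arXiv:2503.23964.

\bibitem{FG} J. Fulman and R. M. Guralnick, Bounds on the number and sizes of
conjugacy classes in finite Chevalley groups with applications to derangements,
\emph{Trans. Amer. Math. Soc.} 364 (2012), 3023--3070.

\bibitem{GL} N. Gill and M. W. Liebeck, Irredundant bases for finite groups of
Lie type, \emph{Pacific J. Math.} 322 (2023), 281--300.

\bibitem{GK} R. M. Guralnick and W. M. Kantor, Probabilistic generation of
finite simple groups, \emph{J. Algebra} 234 (2000), 743--792.

\bibitem{HR} H. Y. Huang and C. M. Roney-Dougal, Greedy bases and relational
complexity of diagonal type groups, arXiv:2605.16032.

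\bibitem{Kac} V. G. Kac, Infinite root systems, representations of graphs and
invariant theory, \emph{Invent. Math.} 56 (1980), 57--92.

\bibitem{KR} V. Kelsey and C. M. Roney-Dougal, On relational complexity and
base size of finite primitive groups, \emph{Pacific J. Math.} 318 (2022),
89--108.

\bibitem{KL} P. Kleidman and M. Liebeck, \emph{The subgroup structure of the
finite classical groups}, Cambridge University Press, 1990.

\bibitem{LN} R. Lidl and H. Niederreiter, \emph{Finite fields}, second edition,
Cambridge University Press, 1997.

\bibitem{LSa} M. W. Liebeck and J. Saxl, Minimal degrees of primitive
permutation groups, with an application to monodromy groups of covers of
Riemann surfaces, \emph{Proc. London Math. Soc.} 63 (1991), 266--314.

\bibitem{LSh} M. W. Liebeck and A. Shalev, Simple groups, permutation groups,
and probability, \emph{J. Amer. Math. Soc.} 12 (1999), 497--520.

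\end{thebibliography}

\end{document}
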